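# Finite splitting height without cube complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrosyan proved that the Kropholler–Roller conjecture holds for subgroups of finite splitting height. His proof uses Sageev's CAT(0) cube complex and Dunwoody's structure theorem for graphs with more than one end. We give a short proof that uses neither. For a maximal finite set of cosets, an atom of a finite Boolean algebra is already nested with all its translates, and so defines a tree. The only result assumed is the Bass–Serre correspondence between actions on trees and splittings, and the group need not be finitely generated. A small modification, combined with Stallings' theorem, proves Kropholler's original conjecture for subgroups of finite height.

## 1. Introduction

Let $G$ be a group and $K$ a subgroup. Write $B^*=G\setminus B$ for $B\subseteq G$. The set $B$ is

- *$K$-finite* if $B\subseteq KF$ for some finite set $F$;
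- *$K$-proper* if neither $B$ nor $B^*$ is $K$-finite;
- *$K$-almost invariant* if $B\mathbin{\triangle} Bs$ is $K$-finite for every $s\in G$.

We say that $G$ *splits* over $S$ if it is an HNN extension over $S$, or an amalgam $G_1*_SG_2$ with $G_1\ne S\ne G_2$.

Following [P], a subgroup $H$ is *splitting-compatible* in $G$ if the following implication holds: if there is an $H$-proper, $H$-almost invariant set $A$ with $HAH=A$, then $G$ splits over a subgroup commensurable with a subgroup of $H$. The Kropholler–Roller conjecture says that every subgroup of a finitely generated group is splitting-compatible. Kropholler's conjecture is the same statement with $HAH=A$ weakened to $AH=A$.

We give a simpler proof of the main theorem of [P].

**Theorem 1** (Petrosyan [P, Theorem 1.5]). *Let $H$ be a subgroup of a group $G$. Suppose there is an integer $n>0$ such that, for any $k>n$ distinct cosets $g_1H,\dots,g_kH$, the subgroup $\bigcap_{i=1}^k g_iHg_i^{-1}$ is splitting-compatible in $G$. Then $H$ is splitting-compatible in $G$.*

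### Previous work

Dunwoody and Roller [DR] proved the conjectures for virtually polycyclic subgroups and for finitely generated commensurated subgroups. Sageev [S2] proved the Kropholler–Roller conjecture for quasiconvex subgroups of hyperbolic groups. Hagen and Touikan [HT] treated finitely generated subgroups for which the action on the dual cube complex is cocompact. Splitting theorems for malnormal and almost malnormal subgroups are due to Kropholler [K] and to Mj, Scott and Swarup [MSS]. To my knowledge the general conjectures remain open; see [D3].

The only proof of Theorem 1 that I know is Petrosyan's, which is written for finitely generated $G$. He applies Kropholler's corner lemma repeatedly, passing to intersections of more and more conjugates of $H$. If the process stops, he builds Sageev's cube complex [S1] and shows that its hyperplanes are compact. He then applies Dunwoody's theorem on cutting up graphs [D2] to its 1-skeleton [P, Lemma 4.1 and Proposition 4.5].

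There are other ways to extract a tree from finite cuts or compact hyperplanes: Krön's minimal cuts [Kr], Niblo's minimal tracks [N], and panel collapse [HT]. Like [D2], each is strong enough to prove Stallings' theorem on ends of groups.

### What is new

We show that no tool of this strength is needed. When the corner process stops, the remaining crossings come from the setwise stabiliser of a finite set of cosets. They are removed at once by passing to an atom of a finite Boolean algebra. This one-paragraph argument, Step 1 in Section 3, replaces the cube complex, the compactness lemma and Dunwoody's theorem.

It gives the following sharper statement. For $X\subseteq G/H$, let
$$G_X=\bigcap_{xH\in X}xHx^{-1}$$
be the pointwise stabiliser of $X$. Call $X$ *admissible* if it is finite, it contains the trivial coset $H$, and there is a $G_X$-proper, $G_X$-almost invariant set $B$ with $G_XBH=B$. We call such a set $B$ a *witness* for $X$.

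**Theorem 2.** *Let $H$ be a subgroup of an arbitrary group $G$, and suppose that $\{H\}$ is admissible. If $X$ is maximal under inclusion among admissible sets, then $G$ splits over a subgroup containing $G_X$ with finite index. Moreover, $H$ fixes a vertex of the Bass–Serre tree.*

*Proof of Theorem 1 from Theorem 2.* Let $A$ be $H$-proper and $H$-almost invariant with $HAH=A$. Then $A$ is a witness for $\{H\}$.

Suppose some admissible $X$ has more than $n$ elements. Since $G_X\le H$, a witness $B$ for $X$ satisfies $G_XBG_X=B$. By hypothesis $G_X$ is splitting-compatible, so $G$ splits over a subgroup commensurable with a subgroup of $G_X\le H$.

Otherwise there is an admissible set of largest size, and Theorem 2 applies to it. ∎

Section 2 proves two standard elementary lemmas, and Section 3 proves Theorem 2. Step 2 of that proof is Petrosyan's inductive step, recast as a maximality argument. Section 4 extends the method to Kropholler's conjecture and is not needed for Theorem 1.

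## 2. Two standard lemmas

We use the following immediate facts.

**(a)** Finite unions and right translates of $K$-finite sets are $K$-finite. The $K$-almost invariant sets form a Boolean algebra. Since $Bs\setminus B=(B\setminus Bs^{-1})s$, a set $B$ is $K$-almost invariant as soon as $B\setminus Bs$ is $K$-finite for all $s$.

**(b)** A set that is both $K$-finite and $L$-finite is $(K\cap L)$-finite, because $Ka\cap Lb$ is empty or a right coset of $K\cap L$. In particular, a $K$-finite subgroup $L$ satisfies $[L:K\cap L]<\infty$.

**(c)** If $B$ is $K$-finite, $K$-proper or $K$-almost invariant, then $gB$ has the same property with respect to $gKg^{-1}$. None of the three properties changes when $K$ is replaced by a subgroup of finite index.

The first lemma is a form of Kropholler's corner lemma [K].

**Lemma 3.** *Let $D$ be $K$-almost invariant and let $E$ be $L$-almost invariant. Suppose that $E\cap Ka=\emptyset$ and $D\cap Lb=\emptyset$ for some $a,b\in G$. Then $D\cap E$ is $(K\cap L)$-almost invariant.*

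*Proof.* For every $f\in G$ the set $Ea^{-1}f$ misses $Kf$. Hence $E\cap Kf$ lies in the $L$-finite set $E\setminus Ea^{-1}f$. By (b), every $K$-finite subset of $E$ is therefore $(K\cap L)$-finite. By symmetry, so is every $L$-finite subset of $D$. The lemma follows from (a) and the identity
$$(D\cap E)\setminus(D\cap E)s=\bigl(E\cap(D\setminus Ds)\bigr)\cup\bigl(D\cap(E\setminus Es)\bigr).\qquad ∎$$

Two sets $D,E$ are *nested* if one of $D\cap E$, $D\cap E^*$, $D^*\cap E$, $D^*\cap E^*$ is empty. The second lemma is the familiar construction of a tree from a family that is already nested. It goes back to [D1], and we describe the vertices as in [S1].

**Lemma 4.** *Let $B$ be $K$-proper and $K$-almost invariant, with $KB=B$. Suppose that $B$ and $gB$ are nested for every $g\in G$. Then $S=\{g:gB=B\}$ contains $K$ with finite index, and $G$ splits over $S$. Every subgroup $H$ with $BH=B$ fixes a vertex of the Bass–Serre tree.*

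*Proof.* Call each unordered pair $\{gB,gB^*\}$ a *wall*, and call its two members its *sides*. For $x,y\in G$,
$$x\in gB\ \text{ and }\ y\notin gB\iff g^{-1}\in Bx^{-1}\setminus By^{-1}.$$
The last set is $K$-finite, so these elements $g$ lie in finitely many left cosets of $K$. Thus only finitely many walls separate two given points. Taking $x\in B$ and $y\in B^*$ also shows that $[S:K]<\infty$.

Define a graph $T$ as follows. A vertex is a set $\sigma$ consisting of one side of each wall, such that any two members of $\sigma$ meet and all but finitely many contain $1$. Two vertices are joined by an edge if they differ on exactly one wall, which is the *label* of the edge. By the first paragraph, $G$ acts on $T$ by left translation, and for each $x\in G$ the sides containing $x$ form a vertex $\sigma_x$.

*The graph $T$ is connected.* Given vertices $\sigma\neq\tau$, choose $D$ minimal under inclusion in the finite set $\sigma\setminus\tau$. If some $E\in\sigma\setminus\{D\}$ missed $D^*\in\tau$, we would have $E\subsetneq D$ and $E\notin\tau$, contrary to minimality. So replacing $D$ by $D^*$ gives a neighbour of $\sigma$ that differs from $\tau$ on fewer walls.

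*Each wall $\{D,D^*\}$ labels exactly one edge.* It labels an edge of any path from $\sigma_x$ to $\sigma_y$, where $x\in D$ and $y\in D^*$. At the endpoints of an edge with this label, the side chosen from any other wall meets both $D$ and $D^*$. By nestedness at most one side of that wall does so. Hence the edge is unique.

A closed path uses each label an even number of times. It follows that $T$ has no circuits. So $T$ is a tree, and $G$ is transitive on its edges.

*No edge or vertex is $G$-invariant.* An invariant edge would give $[G:S]\le2$, making $G$ itself $K$-finite. Suppose $\sigma$ is an invariant vertex, and let $D$ be the member of $\{B,B^*\}$ in $\sigma$. For $x\in D^*$, the side $x^{-1}D$ belongs to $\sigma$ and does not contain $1$. There are only finitely many such sides, and $x^{-1}D$ determines $Sx$. So $D^*$ is $S$-finite, hence $K$-finite, a contradiction.

If $G$ inverts an edge, subdivide every edge. Now $G$ acts on a tree without inversions, with no fixed vertex, and with one orbit of edges, one of which has stabiliser $S$. By Bass–Serre theory [Se, §§I.4–I.5], a group with such an action splits over $S$. Finally, if $BH=B$, then $h\sigma_1=\sigma_h=\sigma_1$ for all $h\in H$. ∎

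## 3. Proof of Theorem 2

Let $A$ be a witness for $\{H\}$, and let $B_0$ be a witness for $X$. Put
$$K=G_X\le H,\qquad M=\{g\in G:gX=X\}.$$
By Lemma 4, it suffices to find a witness $B$ for $X$ that is nested with $gB$ for every $g\in G$.

**Step 1: the choice of $B$, and the case $g\in M$.** The group $K$ is the kernel of the action of $M$ on the finite set $X$, so it is normal and of finite index in $M$. Hence there are only finitely many sets $mB_0$ with $m\in M$. Each is $K$-almost invariant, left $K$-invariant and right $H$-invariant.

These sets generate a finite Boolean algebra. Its atoms, that is, its minimal nonempty members, have the same three properties. They partition $G$ and are permuted by $M$. Since $B_0$ is not $K$-finite, some atom $B\subseteq B_0$ is not $K$-finite. Neither is $B^*\supseteq B_0^*$. Thus $B$ is a witness for $X$. For $g\in M$, the atoms $B$ and $gB$ are equal or disjoint, hence nested.

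**Step 2: the case $g\notin M$.** The set $Y=X\cup gX$ strictly contains $X$, and $G_Y=K\cap gKg^{-1}$. Choose
$$D\in\{B,B^*\}\ \text{ with } g\notin D,\qquad E\in\{gB,gB^*\}\ \text{ with } 1\notin E.$$
We show that $C=D\cap E$ is empty.

Both $D$ and $E$ are right $H$-invariant, and $K\le H$. So $E$ misses $K$, and $D$ misses $gK=(gKg^{-1})g$. By Lemma 3, $C$ is $G_Y$-almost invariant. Also $G_YCH=C$. The set $C^*\supseteq D^*$ is not $K$-finite, so it is not $G_Y$-finite. By maximality of $X$, the set $C$ is not a witness for $Y$. Therefore $C$ is $G_Y$-finite.

Suppose that $x\in C$, and put $Z=Y\cup\{xH\}$. The subgroup $xHx^{-1}$ lies in $Cx^{-1}$, so it is $G_Y$-finite. By (b), $G_Z=G_Y\cap xHx^{-1}$ has finite index in $xHx^{-1}$. By (c), the set $xA$ is $G_Z$-proper and $G_Z$-almost invariant. Moreover $G_Z(xA)H=xA$, because $HAH=A$. So $Z\supsetneq X$ is admissible, a contradiction.

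Hence $C=\emptyset$, and $B$ and $gB$ are nested. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** The uniform bound $n$ in Theorem 1 is unnecessary. It is enough that every infinite chain $X_1\subsetneq X_2\subsetneq\cdots$ of finite nonempty subsets of $G/H$ has a term for which $G_{X_i}$ is splitting-compatible. Indeed, if $\{H\}$ is admissible and no admissible set is maximal, then there is an infinite chain of admissible sets.

## 4. Dropping left invariance

Say that $(G,H)$ *satisfies Kropholler's conjecture* if the following holds: whenever there is an $H$-proper, $H$-almost invariant set $A$ with $AH=A$, the group $G$ splits over a subgroup commensurable with a subgroup of $H$.

The usual reduction to the case $HAH=A$ [DR] replaces $H$ by a subgroup, which need not inherit a height hypothesis. Passing to an atom avoids this difficulty.

**Theorem 5.** *Let $G$ be finitely generated and let $H\le G$. Suppose there is an integer $n>0$ such that $(G,G_X)$ satisfies Kropholler's conjecture for every finite $X\subseteq G/H$ with $|X|>n$. Then $(G,H)$ satisfies Kropholler's conjecture.*

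*Proof.* In the definitions of "admissible" and "witness", replace $G_XBH=B$ by $BH=B$. As in the proof of Theorem 1, we may assume that $\{H\}$ has a witness $A$, and that there is a maximal admissible set $X$, with witness $B_0$. Define $K$ and $M$ as in Section 3.

There may now be infinitely many sets $mB_0$ with $m\in M$. Call two elements of $G$ equivalent if they belong to exactly the same such sets, and call the equivalence classes *atoms*. The atoms are right $H$-invariant and are permuted by $M$. For an atom $P$ and $s\in G$ we have
$$P\setminus Ps\subseteq M(B_0\mathbin{\triangle} B_0s).\tag{1}$$
Indeed, if $x\in P\setminus Ps$, then some $mB_0$ contains exactly one of $x$ and $xs^{-1}$. Since $[M:K]<\infty$, (1) shows that every atom is $K$-almost invariant.

Let $\Sigma$ be a finite symmetric generating set of $G$. Choose a finite set $F$ with $B_0\mathbin{\triangle} B_0s\subseteq KF$ for all $s\in\Sigma$. An atom $P$ is neither empty nor all of $G$, so $P\setminus Ps\ne\emptyset$ for some $s\in\Sigma$. By (1), $P$ meets $MF$. Thus $G=MU$, where $U$ is the union of the finitely many atoms meeting $F$.

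As $G$ is not $K$-finite, neither is $U$, so some atom $B$ is not $K$-finite. It lies in $B_0$ or in $B_0^*$, so it is $K$-proper. Hence $B$ is a witness for $X$, and it is nested with $gB$ for $g\in M$.

Step 2 shows that $B$ is also nested with $gB$ for $g\notin M$. Left invariance was used there only to check that $C$ and $xA$ are left invariant, which is no longer required.

Finally, let $L=\{k\in K:kB=B\}$. For $x\in B$ we have $B\cap Kx=Lx$, because $K$ permutes the atoms. So every $K$-finite subset of $B$ is $L$-finite, and by (a) the set $B$ is $L$-almost invariant. It is $L$-proper since $L\le K$. By Lemma 4, $G$ splits over a subgroup containing $L\le H$ with finite index. ∎

Recall that $H$ has *finite height* if there is an $n$ such that $G_X$ is finite whenever $|X|>n$.

**Corollary 6.** *If $H$ has finite height in a finitely generated group $G$, then $(G,H)$ satisfies Kropholler's conjecture.*

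*Proof.* Stallings' theorem [St] says that a finitely generated group containing a $\{1\}$-proper, $\{1\}$-almost invariant set splits over a finite subgroup. By (c), $(G,K)$ therefore satisfies Kropholler's conjecture for every finite subgroup $K$. Apply Theorem 5. ∎

This strengthens [P, Corollary 1.6(i)], which assumes $HAH=A$. It is the only place where we use Stallings' theorem, which is itself the case $H=\{1\}$ of the corollary.
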